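\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\swapnumbers
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\title{Piper's conjecture for unitals\\ with two translation centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Piper conjectured that the hermitian unitals are the only unitals without
O'Nan configurations. We prove this for every unital of order~$q$ that has
translation groups of order~$q$ at two points. It suffices to exclude the
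configurations that have one of these points as a vertex. It follows that all
automorphisms of a non-hermitian ovoidal Buekenhout unital fix the special
point. We also remove the classification of finite simple groups from the
characterization of hermitian unitals by translations.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 51E05, 51E21, 51A10, 05B05
\end{abstract}

\noindent
O'Nan~\cite{ONan} observed that a hermitian unital never contains four blocks
meeting pairwise in six distinct points, and Piper~\cite{Piper} conjectured
that no other unital has this property. Grundh\"ofer, Stroppel and Van
Maldeghem~\cite{GSV} study unitals with two translation centers (the
definitions are in Section~\ref{sec:unitals}). They restrict the group
generated by the translations, but the unital itself remains undetermined. We
prove Piper's conjecture for these unitals, in a local form.

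\begin{main}
Let\/ $\UU$ be a unital of order~$q$ with two translation centers. If one of
these two points is not a vertex of an O'Nan configuration, then $q$ is a prime
power and\/ $\UU$ is isomorphic to the hermitian unital of order~$q$.
\end{main}

Neither hypothesis can be dropped. Non-hermitian unitals with two translation
centers exist for $q=4$ and $q=8$, see \cite{GSV16} and~\cite{Moehler}. Every
ovoidal Buekenhout unital, hermitian or not, has one translation center that is
not a vertex of an O'Nan configuration, see~\ref{Buekenhout}.

The closest earlier results make assumptions at every point.
Wilbrink~\cite{Wilbrink} proved the conjecture under two additional
configurational conditions, and Stroppel~\cite{Stroppel} treated unitals without
O'Nan configurations in which all points are translation centers. Other work
finds O'Nan configurations in unitals whose blocks are known explicitly; see
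\cite{FengLi} and~\cite{JacksonWild} for Buekenhout unitals,
\cite{TrombettiZhou} for unitals in shift planes, and~\cite{Moehler} for
order~$8$. In our situation most blocks are unknown at the outset, and no
embedding into a projective plane is given. We do not settle the full
conjecture: it remains open for unitals with at most one translation center.

The proof identifies the points outside one block with the matrices in
$\SL(2,q)$. A variant of Segre's lemma of tangents shows that the unknown blocks
project onto arcs. We deduce that they are conics in the space of matrices.
These conics cut certain conjugacy classes into flocks, and the linearity of
those flocks produces the field~$\FF_{q^2}$ of the hermitian unital.

\section{Unitals, translations and matrices}\label{sec:unitals}

A \emph{unital} of order $q>1$ has $q^3+1$ points and blocks of size $q+1$, with
exactly one block through any two points. Each point is then on $q^2$ blocks.
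The \emph{hermitian unital} consists of the curve $X^{q+1}+Y^{q+1}=Z^{q+1}$ in
$\PG(2,q^2)$ and its intersections with secants. An \emph{O'Nan configuration}
is a set of four blocks meeting pairwise in six distinct points, its
\emph{vertices}. The \emph{translations} with center~$z$ are the automorphisms
that leave all blocks through~$z$ invariant. If they form a group of order~$q$,
we call $z$ a \emph{translation center}.

Let $\UU$ be a unital of order~$q$ with two translation centers. Write
$B_\infty$ for the block joining them, and $G$ for the group generated by the
two translation groups. We quote the following from
\cite[Main Theorem, Section~1, Proposition~2.1]{GSV}.

\begin{theo}\label{known}
\begin{enumerate}
\item The group $G$ is transitive on~$B_\infty$. The translation group of each
$z\in B_\infty$ lies in~$G$ and acts regularly on $B\smallsetminus\{z\}$, for
each block $B$ through~$z$.
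\item The order $q$ is a prime power, and $G$ is semi-regular
outside~$B_\infty$. It is isomorphic to $\SL(2,q)$, to $\PSL(2,q)$, to a Suzuki
group of order $q(q+1)(q^{1/2}-1)$, or to a Ree group of order
$q(q+1)(q^{1/3}-1)$.
\item If $q\le3$ then $\UU$ is hermitian.
\end{enumerate}
\end{theo}

The points outside $B_\infty$ are called \emph{affine}. A block is \emph{short}
if it meets $B_\infty$ in one point, and \emph{long} if it misses~$B_\infty$.
Each affine point is on $q+1$ short and $q^2-q-1$ long blocks, so there are
$(q^2-q)(q^2-q-1)$ long blocks.

\begin{lemm}\label{regular}
The group $G$ is regular on the affine points, and $G\cong\SL(2,q)$.
\end{lemm}

\begin{proof}
Let $X$ be an orbit of $n$ affine points. A short block that meets $X$ has all
its $q$ affine points in~$X$. So each point of $X$ is joined to $n-q^2$ other
points of~$X$ by long blocks. Summing over the long blocks~$D$ gives
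\[
\sum|D\cap X|=n(q^2-q-1),\qquad \sum|D\cap X|^2=n(n-q-1).
\]
The Cauchy--Schwarz inequality yields $n(q^2-q-1)\le(q^2-q)(n-q-1)$, that is,
$n\ge q^3-q$. Thus $G$ is regular on the affine points, and its order singles
out $\SL(2,q)$ in~\ref{known}(b).
\end{proof}

We use coordinates as in~\cite{GSV16}. Put $F=\FF_q$, let $V=F^2$ be the space of
columns, and let $M$ be the algebra of $2\times2$ matrices over~$F$. We identify
the affine points with $G=\SL(2,q)\subset M$, on which $G$ acts by right
multiplication. The $q+1$ translation groups are the Sylow subgroups
\[
T_e=\{g\in G\mid ge=e\},\qquad 0\ne e\in V.
\]
Their union is the set of elements of trace~$2$. Let $z_e\in B_\infty$ be the
center belonging to~$T_e$. The short blocks through~$z_e$ have the affine parts
$xT_e=\{y\in G\mid ye=xe\}$. Hence they correspond to the non-zero vectors~$xe$.
A long block~$D$ meets those that correspond to the $q+1$ distinct vectors in
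$De=\{xe\mid x\in D\}$.

\medskip
From here to the end of Section~\ref{sec:classes} we assume that $q\ge4$ and that
some point of $B_\infty$ is not a vertex of an O'Nan configuration.
By~\ref{known}(a), no point of $B_\infty$ is such a vertex.

\begin{lemm}\label{shadow}
Let $B$ and $B'$ be blocks not through~$z_e$. If three blocks through~$z_e$ meet
both $B$ and~$B'$, then $B'=Bt$ for some $t\in T_e$.
\end{lemm}

\begin{proof}
Call the three blocks $L_1,L_2,L_3$. Choose $t\in T_e$ such that $Bt$ and $B'$
meet $L_3$ in the same point. If $Bt\ne B'$ then $L_1,L_2,Bt,B'$ form an O'Nan
configuration with vertex~$z_e$.
\end{proof}

A long block $D$ is called \emph{symmetric} if $q$ is odd and $D=-D$. A line of
the affine plane $V$ is called \emph{radial} if it contains~$0$.

\begin{lemm}\label{conditions}
Let $D$ be a non-symmetric long block, let $0\ne e\in V$, and put $K=De$. Then
\begin{description}
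\item[\rm(K1)] every non-radial line contains at most two points of~$K$;
\item[\rm(K2)] $|K\cap\lambda K|\le2$ for each
$\lambda\in F\smallsetminus\{0,1\}$.
\end{description}
\end{lemm}

\begin{proof}
A non-radial line has the form $f+Ff'=T_{f'}f$, with independent vectors
$f,f'$. Choose $x\in G$ with $xe=f$. Then $T_{f'}x=xT_{x^{-1}f'}$ is the affine
part of a short block not through~$z_e$, and $y\mapsto ye$ maps it onto the
given line. As $D$ is not the image of a short block under~$T_e$, (K1) follows
from~\ref{shadow}.

Suppose $|K\cap\lambda K|\ge3$. Choose $h\in G$ with $he=\lambda e$, so that
$(Dh)e=\lambda K$. By~\ref{shadow} there is $t\in T_e$ such that $g=ht^{-1}$
stabilizes~$D$. Since $\langle g\rangle$ is semi-regular on~$D$, we have
$g^{q+1}=1$. Now $ge=\lambda e$ gives $\lambda^2=\lambda^{q+1}=1$. Thus $q$ is
odd and $\lambda=-1$. The element $-g\in T_e$ has order dividing both $q$ and
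$q+1$. So $g=-1$ and $D$ is symmetric, a contradiction.
\end{proof}

\section{Arcs}

In this section $K$ is any set of $q+1$ non-zero vectors satisfying (K1) and
(K2). We show that $K$ is an \emph{arc}, i.e., that no three of its points are
collinear. The method adapts Segre's lemma of tangents~\cite{Segre}, in the
scaled form used by Ball and Lavrauw~\cite{BallLavrauw}. For odd~$q$, the conic
that appears below is the one found by Wettl~\cite{Wettl} for internal nuclei.

Embed $V$ into $\PG(2,q)$ by $v\mapsto(v,1)$; homogeneous forms are evaluated at
these vectors. For $x\in K$ put $k_x=|K\cap Fx|$, and let $r_x$ be a linear form
defining the radial line~$Fx$. By (K1), exactly $k_x-1$ of the $q$ non-radial
lines through~$x$ contain no other point of~$K$. Let $P_x$ be a product of
linear forms defining these lines (a non-zero constant if $k_x=1$), and put
\[
t_x=P_x\,r_x^{\,2-k_x}.
\]
This function is homogeneous of degree~$1$. If $k_x\le2$ it is a linear form
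vanishing at~$x$. If the line joining $x$ to $y\in K$ contains no third point
of~$K$, then $t_x(y)$ is defined and non-zero.

\begin{lemm}\label{tangents}
Let $x,y,w\in K$ form a triangle whose sides contain no further point of~$K$.
Then $t_x(y)\,t_y(w)\,t_w(x)=t_x(w)\,t_y(x)\,t_w(y)$.
\end{lemm}

\begin{proof}
Take $x,y,w$ as a basis. Every other point $u$ of $K$ has non-zero coordinates
$u_1,u_2,u_3$. The lines through $x$ that are not sides are given by the forms
$\ell=X_2-aX_3$ with $a\in F^*$, and $a=-\ell(w)/\ell(y)$. The line $xu$ has
$a=u_2/u_3$. Count the lines $xu$ once for each~$u$, the factors of $P_x$ once,
and the radial line with the additional weight $2-k_x$. Then each $a\in F^*$ is
counted once in total. (The radial line is a side only if $k_x=2$.) The product
of all elements of $F^*$ is~$-1$, so
\[
\frac{t_x(w)}{t_x(y)}\prod_u\frac{u_2}{u_3}=1 .
\]
Multiply this equation with its two cyclic shifts.
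\end{proof}

\begin{prop}\label{arc}
The set $K$ is an arc.
\end{prop}

\begin{proof}
Put $A=\{x\in K\mid k_x\le2\}$, $\nu=|A|$ and $n=q+1-\nu$. Suppose $n>0$. Let $k$
be the minimum of $k_y$ for $y\in K\smallsetminus A$, and let $R$ be a radial
line with $k$ points of~$K$. Then $3\le k\le n$. By (K2),
\begin{equation}\label{sigma}
\sigma:=\sum_{x\in K}(k_x-1)=\sum_{\lambda\ne0,1}|K\cap\lambda K|
\le2(q-2)=2(n+\nu-3).
\end{equation}
As $\sigma\ge2n$, we have $\nu\ge3$.

A line through a point of $A$ contains at most two points of~$K$. Fix
$x_0\in A$, and rescale each $P_y$ with $y\ne x_0$ so that
$t_y(x_0)=t_{x_0}(y)$. Then~\ref{tangents} gives
\[
t_x(y)=t_y(x)\qquad\text{for all $x\in A$ and $y\in K\smallsetminus\{x\}$.}
\]
Choose three points $x_1,x_2,x_3\in A$, and define a bilinear form $\beta$
on~$F^3$ by $\beta(x_i,\cdot)=t_{x_i}$. Its Gram matrix is symmetric, with zeros
on the diagonal and nowhere else. For every $x\in A$ the linear forms $t_x$ and
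$\beta(x,\cdot)$ agree on the basis $x_1,x_2,x_3$, so they are equal.
Consequently, for each $y\in K\cap R$, the form
\[
H_y=P_y-\beta(y,\cdot)\,r_y^{\,k-2}
\]
of degree $k-1$ vanishes on~$A$. Its restriction to $R$ is that of~$P_y$, which
is non-zero and has $y$ as a zero of multiplicity $k-1$.

Let $q$ be even. Then $\beta$ is alternating, so $H_y$ is a non-zero homogeneous
polynomial in linear forms vanishing at~$y$. It therefore vanishes on the $\nu$
distinct lines joining $y$ to the points of~$A$, whence $\nu\le k-1$. Now
$\sigma\ge n\nu$ contradicts~\eqref{sigma}, because
$n\nu-2(n+\nu-3)=(n-2)(\nu-2)+2>0$.

Let $q$ be odd. Then $\beta$ is non-degenerate, and $A$ lies on the irreducible
conic defined by $Q(v)=\beta(v,v)$. If $\nu>2k-2$ then $Q$ divides each $H_y$, by
B\'ezout's theorem. This is impossible, because the restrictions of the $H_y$
to~$R$ have no common zero over the algebraic closure. So $\nu\le2k-2$.

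If $k_x=1$ then $t_x$ is a multiple of~$r_x$, so $x$ lies on the polar line of the
origin. At most two points of $A$ do so. Hence $\sigma\ge(k-1)n+\nu-2$,
and~\eqref{sigma} gives
\[
(k-3)\,n\le\nu-4\le2(k-3).
\]
Since $n\ge3$, this forces $k=3$ and $\nu=4$. The quadratic forms vanishing on
the four points of~$A$ form a space of dimension~$2$, which contains the three
forms~$H_y$. But their restrictions to $R$ are non-zero multiples of the squares
of three pairwise independent linear forms. In odd characteristic such squares
are linearly independent, a contradiction.
\end{proof}

\section{Long blocks are conics}

A \emph{flock} of a hyperbolic (respectively, elliptic) quadric in $\PG(3,q)$ is
a set of $q+1$ (respectively, $q-1$) pairwise disjoint irreducible conics on that
quadric. It is \emph{linear} if the planes of these conics have a line in common.

\begin{theo}\label{flocks}
\begin{enumerate}
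\item For even $q$, every flock of a hyperbolic quadric is linear
\textup{(Thas~\cite{Thas75})}.
\item For every $q$, every flock of an elliptic quadric is linear
\textup{(Thas for even~$q$, Orr for odd~$q$; see~\cite{FisherThas})}.
\end{enumerate}
\end{theo}

Orthogonality in $M$ refers to the polar form
$b(x,y)=\det(x+y)-\det x-\det y$. A \emph{quadratic subfield} of~$M$ is an algebra
$E=F+Fa\cong\FF_{q^2}$, where $a$ has no eigenvalue in~$F$. We recall some
standard facts. On $E$, the adjugate is the conjugation $a\mapsto\bar a$ and the
determinant is the norm. The group $E^1=E\cap G$ is cyclic of order $q+1$. We
have $M=E\oplus E^\perp$, and every $C\in E^\perp$ satisfies
\[
\tr C=0,\qquad C^2=-\det C,\qquad C\bar a=aC\quad(a\in E).
\]
If $0\ne C\in E^\perp$ then $C$ is invertible and $E^\perp=EC$.

In the next two propositions, $D$ is a non-symmetric long block. By
\ref{conditions} and~\ref{arc}, each of the sets $De$ is an arc of $q+1$ points
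in the affine plane~$V$.

\begin{prop}\label{even}
If $q$ is even then $D$ lies in an affine plane of~$M$. The nucleus of the
arc~$De$ is $Ce$, where $C=\sum_{x\in D}x$.
\end{prop}

\begin{proof}
The nucleus of $De$ belongs to~$V$, since the line at infinity is not a tangent.
Together with its nucleus, $De$ forms a set that meets every line in $0$ or $2$
points. Every linear form on~$V$ therefore sums to zero over this set, and the
nucleus is~$Ce$.

Fix $x\in D$, and consider the $q+1$ matrices $A=y-x$, where
$y\in(D\cup\{C\})\smallsetminus\{x\}$. For each $e\ne0$ the vectors $Ae$ are
non-zero and pairwise independent. So each $A$ is invertible. Moreover, for each
matrix $Z=e\varphi$ of rank one (with a row~$\varphi$), exactly one of the values
$\tr(AZ)=\varphi Ae$ is zero. Thus the planes $\{Z\mid\tr(AZ)=0\}$ cut out a
flock of the hyperbolic quadric $\det Z=0$. (This is the familiar correspondence
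between flocks and sharply transitive sets of projectivities.)
By~\ref{flocks}(a), the matrices $A$ span a space of dimension~$2$.
\end{proof}

\begin{prop}\label{odd}
If $q$ is odd then $D$ lies in an affine plane of~$M$.
\end{prop}

\begin{proof}
Put $C=\sum_{x\in D}x$ and $Y=D-C$. By Segre's theorem~\cite{Segre}, each $De$ is
a conic without points at infinity. Such a conic is symmetric about its center,
so the center is the sum $Ce$ of its $q+1$ points. Thus
$Ye=\{v\mid Q_e(v)=1\}$ for an anisotropic quadratic form~$Q_e$ on~$V$.

Write $[v,w]$ for the determinant of two columns, and define the polynomials
\[
R_e(v)=\sum_{y\in Y}[v,ye]^2,\qquad \Delta(e)=\sum_{y\in Y}R_e(ye).
\]
The coefficients of the quadratic form $R_e$ are quadratic forms in~$e$. By
Lagrange's identity, the determinant of $R_e$ is the quartic form
$\frac12\Delta(e)$.

For $0\ne e\in V$, identify $(V,Q_e)$ with $\FF_{q^2}$ and its norm. Then $[v,w]$
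is a fixed non-zero multiple of $v\bar w-\bar vw$, and
$\sum_{w\bar w=1}(v\bar w-\bar vw)^2=-2v\bar v$. So $R_e$ is a non-zero multiple
of~$Q_e$, and takes a constant non-zero value on~$Ye$. As $|Y|=1$ in~$F$, this
value is~$\Delta(e)$:
\begin{equation}\label{quartic}
R_e(ye)=\Delta(e)\qquad\text{for each $y\in Y$.}
\end{equation}
Both sides are quartic forms in~$e$, and they agree at $q+1\ge6$ points of the
projective line. Hence \eqref{quartic} is an identity of polynomials.

Let $e_0\ne0$ be a zero of $\Delta$ over the algebraic closure, and let $e_1$ be
its image under the Frobenius map $\xi\mapsto\xi^q$. Since $\Delta$ has no
non-trivial zero in~$V$, the vectors $e_0$ and $e_1$ are independent. The form
$R_{e_0}$ is degenerate.

Suppose first that $R_{e_0}\ne0$. Then $R_{e_0}$ is the square of a linear
form~$\varphi_0$, and \eqref{quartic} gives $\varphi_0ye_0=0$ for all $y\in Y$.
The Frobenius map gives a second equation $\varphi_1ye_1=0$. These two linear
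equations for $y$ are independent, so $Y$ spans a space of dimension at most~$2$.

Suppose now that $R_{e_0}=0$. Then the coefficients of $R_e$ vanish at $e_0$ and
at~$e_1$. So $R_e=n(e)R$, with anisotropic quadratic forms $n$ and $R$ over~$F$.
Thus $\Delta=cn^2$ with $c\in F^*$, and \eqref{quartic} becomes $R(ye)=c\,n(e)$.
Hence $Y$ lies in one coset of the orthogonal group of~$R$. For a suitable
quadratic subfield~$E$, that group is $E^1\cup\{J\in E^\perp\mid\det J=-1\}$.
Choose $y_0\in Y$ such that at least half of the elements of~$Y$ have the
determinant $\delta=\det y_0$, and put $W=Ey_0$. Then $Y\subseteq Y_+\cup Y_-$,
with the conics
\[
Y_+=\{y\in W\mid\det y=\delta\},\qquad Y_-=\{y\in W^\perp\mid\det y=-\delta\}.
\]
For $y\in Y$ we have $\det(C+y)=1$, that is, $b(C,y)=1-\det C-\det y$. So the
linear form $b(C,\cdot)$ is constant on at least three points of~$Y_+$. These
are not collinear, so the form vanishes on~$W$, and $1-\det C=\delta$. Each
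$y\in Y\cap Y_-$ now satisfies $b(C,y)=2\delta\ne0$, and there are at most two
such elements. Therefore $|Y_+\smallsetminus Y|\le2$.

Assume that there is some $y'\in Y\cap Y_-$. For each $e\ne0$, the set $Y_+e$
consists of all $q+1$ vectors $v$ with $R(v)=c\,n(e)$. So $y'e=ye$ for some
$y\in Y_+$. Here $y\notin Y$, because $Ye$ has $q+1$ elements. Thus the kernels
of at most two non-zero matrices $y'-y$ cover~$V$, which is absurd. Hence
$Y\subseteq W$.
\end{proof}

\section{Quotients and conjugacy classes}\label{sec:classes}

For a long block $D$ put $D^*=\{xy^{-1}\mid x,y\in D,\ x\ne y\}$. This set
depends only on the $G$-orbit of~$D$: it consists of the points $\ne1$ on those
blocks of the orbit that pass through~$1$. So the sets~$D^*$, one for each orbit,
partition the set of elements of~$G$ with trace $\ne2$.

\begin{lemm}\label{normalform}
Each orbit of non-symmetric long blocks contains a block
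\[
D=\{C+y\mid y\in E,\ \det y=1-s\},
\]
where $E$ is a quadratic subfield, $C\in E^\perp$ and $s=\det C\ne1$. If $C\ne0$
then $D^*$ is the disjoint union of the $q$ conics
\[
(\alpha+E^\perp)\cap G,\qquad
\alpha=s+(1-s)\lambda,\quad\lambda\in E^1\smallsetminus\{1\}.
\]
Each of them has $q+1$ points, consists of elements of trace $\tr\alpha$, and is
disjoint from~$E$.
\end{lemm}

\begin{proof}
By \ref{even} and~\ref{odd}, a block $D$ of the orbit lies in a coset of a
subspace $W$ of dimension~$2$. As $De$ is an arc, $We=V$ for all $e\ne0$. So
$\det$ is anisotropic on~$W$, and takes the value $1$ at some $m\in W$. Then
$E=Wm^{-1}$ is a quadratic subfield. Replacing $D$ by $Dm^{-1}$, we obtain
$D\subseteq C+E$ with $C\in E^\perp$. The equation $\det y=1-s$ has $q+1$
solutions in~$E$ if $s\ne1$, and one solution otherwise. This gives the stated
form of~$D$.

For $C+y\in D$ and $\lambda\in E^1$ we compute
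\[
(C+\lambda y)(C+y)^{-1}=(C+\lambda y)(\bar y-C)
=s+(1-s)\lambda+(1-\lambda)yC.
\]
Let $C\ne0$ and $\lambda\ne1$. As $y$ varies, $(1-\lambda)yC$ runs through all
$q+1$ elements of $E^\perp$ with one fixed non-zero determinant, which must be
$1-\det\alpha$.
\end{proof}

We fix such a block in each of these orbits. The orbit is called \emph{generic}
if $C\ne0$, and $E$ is called its \emph{field}. An element of~$G$ is
\emph{elliptic} if it has no eigenvalue in~$F$.

\begin{lemm}\label{orbits}
\begin{enumerate}
\item If $D$ belongs to a generic orbit then $D^*$ contains an elliptic element.
\item Exactly one orbit of long blocks is not generic. It contains a block $S$
that is a subgroup of~$G$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $D$ be as in~\ref{normalform} with $C\ne0$. The $q(q+1)$ quotients $xy^{-1}$
are distinct; let $u$ of them be non-elliptic. The element $xy^{-1}$ is conjugate
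to $y^{-1}x$, and $Fe$ is an eigenspace of $y^{-1}x$ precisely if $xe$ and $ye$
lie on one radial line. For given $Fe$, the number of such ordered pairs $(x,y)$
is twice the number of secants of the arc $De$ through~$0$. So it is at most
$q+1$.

A non-elliptic quotient has two eigenspaces, unless $q$ is odd and its trace
is~$-2$. By~\ref{normalform}, each trace occurs at most $2(q+1)$ times in~$D^*$.
Hence $2u\le(q+1)^2+2(q+1)<2q(q+1)$, which proves~(a).

Let $q$ be odd. If $C=0$ in~\ref{normalform} then $D=-D$. So the non-generic
orbits are those of the symmetric blocks. The block $S$ through $1$ and $-1$ is
long and symmetric. If $D$ is symmetric and $x\in D$, then $Dx^{-1}$ contains
$1$ and~$-1$, and thus equals~$S$. So the symmetric blocks form one orbit. Taking
$D=S$ shows that $S$ is a subgroup.

Let $q$ be even. Each non-generic orbit contains a subgroup~$E^1$, whose
non-trivial elements are elliptic. For a generic orbit we have
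$\sum_{x\in D}x=C$, so the nucleus $Ce$ of $De$ is not~$0$, see~\ref{even}. Thus
$0$ lies on exactly $q/2$ secants of~$De$, and $u=q(q+1)/2$. The group $G$ has
$(q-2)q(q+1)/2$ non-elliptic elements of trace $\ne2$. So there are $q-2$ generic
orbits, each with $q+1$ blocks through~$1$. This leaves exactly one of the
$q^2-q-1$ long blocks through~$1$.
\end{proof}

\begin{theo}\label{onefield}
There is a quadratic subfield $E_0$ such that $S=E_0^1$ and every generic orbit
has the field~$E_0$.
\end{theo}

\begin{proof}
Let $\tau$ be the trace of an elliptic element. The set
$X_\tau=\{g\in G\mid\tr g=\tau\}$ is a conjugacy class of
$\operatorname{GL}(2,q)$ and has $q^2-q$ elements. It is the quadric $\det g=1$
in the affine $3$-space $\{g\in M\mid\tr g=\tau\}$. Its points at infinity are
given by the non-zero nilpotent matrices, and form an irreducible conic. The
projective closure of $X_\tau$ thus has $q^2+1$ points, so it is an elliptic
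quadric.

The set $X_\tau$ is partitioned by $S\cap X_\tau$ and by some of the conics
$(\alpha+E^\perp)\cap G$ from~\ref{normalform}. Since
$q^2-q\equiv2\pmod{q+1}$ and $|S\cap X_\tau|\le q$, exactly $q-2$ conics occur.
Together with the conic at infinity they form a flock. By~\ref{flocks}(b), their
planes have a common line, which lies in the plane at infinity. The line at
infinity of $\alpha+E^\perp$ is given by~$E^\perp$. Hence all $q-2$ conics belong
to one and the same field~$E_\tau$. They are disjoint from~$E_\tau$. So the two
elements of $E_\tau\cap X_\tau$ lie in~$S$, and each of them generates the
algebra~$E_\tau$.

Choosing for $\tau$ the trace of an elliptic element of order $q+1$, we see that
$S$ is cyclic, and $S=E_0^1$ for a quadratic subfield~$E_0$. It follows that
$E_\tau=E_0$ for every~$\tau$. By~\ref{orbits}(a), every generic orbit
contributes a conic to some~$X_\tau$.
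\end{proof}

\section{Proof of the Main Theorem}

By~\ref{known}, the order $q$ is a prime power and we may assume $q\ge4$. Let
$E_0$ be the field from~\ref{onefield}. Under left multiplication, $M$ is a
vector space of dimension~$2$ over~$E_0$, and thus an affine plane over
$\FF_{q^2}$. Choose $J\in E_0^\perp$ with $\det J=1$. Then
\[
\det(a+cJ)=a^{q+1}+c^{q+1}\qquad(a,c\in E_0),
\]
so $G$ is the affine part of the hermitian curve. The $q+1$ points at infinity
of that curve are the $E_0$-subspaces $W_e=\{A\in M\mid Ae=0\}$. Mapping $z_e$
to~$W_e$ extends the identity on~$G$ to a bijection from the points of $\UU$ onto
the curve.

This bijection maps $B_\infty$ into the line at infinity. The short block
$xT_e\cup\{z_e\}$ is mapped into the projective closure of the line $x+W_e$. By
\ref{normalform} and~\ref{onefield}, every long block lies in a line of the form
$Cg+E_0g$, with $C\in E_0^\perp$ and $g\in G$. A secant of the curve carries
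exactly $q+1$ of its points. So every block of $\UU$ is mapped onto a block of
the hermitian unital. As two points determine a block in both unitals, the
bijection is an isomorphism. \qed

\section{Consequences}

The following is immediate from the Main Theorem.

\begin{coro}\label{unique}
Let $z$ be a translation center of a non-hermitian unital. If $z$ is not a vertex
of an O'Nan configuration then $z$ is the only translation center, and every
automorphism fixes~$z$. \qed
\end{coro}

We apply this to Buekenhout's construction~\cite{Buekenhout}. Take any line
spread of a hyperplane $H$ in $\PG(4,q)$. Take a cone over an ovoid, with
vertex~$v$, that meets $H$ precisely in a line $\ell$ of the spread. The
\emph{ovoidal Buekenhout unital} consists of the points of the cone outside~$H$
and one \emph{special point}~$\ell$. The blocks through~$\ell$ are given by the
other $q^2$ generators of the cone. The remaining blocks are sections of the cone
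with planes that meet $H$ in a spread line different from~$\ell$.

\begin{coro}\label{Buekenhout}
The special point of an ovoidal Buekenhout unital is a translation center, and
it is not a vertex of an O'Nan configuration. If the unital is not hermitian then
every automorphism of the design fixes the special point.
\end{coro}

\begin{proof}
The $q$ elations with axis $H$ and center $v$ induce translations with
center~$\ell$. An O'Nan configuration with vertex~$\ell$ would contain two blocks,
in planes $\pi\ne\pi'$, that meet two common generators and meet each other on a
third one. Projected from~$v$, the two planes share three points of the ovoid. So
they lie in a common solid different from~$H$. Their spread lines are then
coplanar, and hence equal. As $\pi$ and $\pi'$ also share a point outside~$H$,
they coincide, a contradiction. Now apply~\ref{unique}.
\end{proof}

The next statement is due to Grundh\"ofer, Stroppel and Van
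Maldeghem~\cite{GSV13}. Their proof uses the classification of finite simple
groups, and in \cite[Section~6]{GSV} they explain how to avoid it when $q$ is a
power of~$2$. The proof below avoids it for all~$q$. Through~\ref{known} it uses
the classification of finite Moufang sets, which does not depend on that of the
simple groups; see \cite[Section~1]{GSV}.

\begin{coro}
A unital with three translation centers that are not on one block is hermitian.
\end{coro}

\begin{proof}
By~\ref{known}(a), the set of translation centers contains the block joining any
two of its points. So it has at least $q^2+q+1$ elements. A point outside this
set would be joined to these elements by distinct blocks, but it is on only $q^2$
blocks. Hence all points are translation centers.

Suppose there is an O'Nan configuration. Take one of its blocks as~$B_\infty$,
and use the coordinates obtained from~\ref{regular}. The other three blocks form
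a triangle of affine points $x$, $xs$, $xst$. Here $s$, $t$ and $st$ are
non-trivial translations with distinct centers. In a suitable basis,
$s=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
$t=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $ac\ne0$.
Then $\tr(st)=2+ac\ne2$, a contradiction. So the Main Theorem applies.
\end{proof}

\end{document}
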